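\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\bEz}{\overline{\mathcal{E}^0}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\sk}{{\rm sink}}

\begin{document}

\title{AF labeled graph $C^*$-algebras via Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Kang and Kim proved that a labeled space whose $C^*$-algebra is
approximately finite dimensional (AF) has no loops. We give a short proof
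in which a loop produces a non-unitary isometry on Fock space. This is
incompatible with the AF property because compact operators have countable
spectrum. Exits of loops, the gauge action and traces are not needed.
The same argument yields their theorem on repeatable paths, with sinks and
sources now allowed. A short proof of their sufficient condition for the
algebra to be AF is also included.
\end{abstract}

\maketitle

\section{Introduction}

Graph $C^*$-algebras generalize the Cuntz-Krieger algebras of \cite{CK},
and one of the first results about them says that, for a row-finite graph
$E$, the algebra $C^*(E)$ is AF exactly when $E$ contains no loop
\cite[Theorem 2.4]{KPR}. Versions of this result were later obtained for
Exel-Laca algebras \cite{Hj} and, in one direction, for higher-rank graph
algebras \cite{ES}.

Bates and Pask \cite{BP} associated $C^*$-algebras to labeled graphs
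$(E,\CL)$, and Jeong, Kang and Kim \cite{JKK} studied when such an algebra
$C^*(E,\CL,\bEz)$ is AF. In their setting a loop is a labeled path $\af$
satisfying $A\subset r(A,\af)$ for some nonempty $A\in\bEz$. Our main aim
is a simpler proof of the first theorem below, which is
\cite[Theorem 4.2]{JKK}. We also treat the other two main results of that
paper. The notation and the standing assumptions are given in Section 2.

\begin{thm}\label{intro-loop} {\rm (Theorem~\ref{thm-loop})}
If $(E,\CL,\bEz)$ has a loop, then $C^*(E,\CL,\bEz)$ is not AF.
\end{thm}

\begin{thm}\label{intro-AF} {\rm (Theorem~\ref{thm-AF})}
Suppose that, given $A_1,\dots,A_N\in\bEz$ and $K\geq 1$, one can find
$m_0\geq 1$ such that
$A_{i_1}E^{\leq K}A_{i_2}\cdots E^{\leq K}A_{i_n}$ is empty whenever
$n>m_0$ and $1\leq i_j\leq N$. Then $C^*(E,\CL,\bEz)$ is AF.
\end{thm}

\begin{thm}\label{intro-ideal} {\rm (Theorem~\ref{thm-ideal})}
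If $C^*(E,\CL,\bEz)$ is AF, then for all $A\in\bEz$ and $\af\in\CL^*(E)$
the projection $p_A$ lies in the ideal generated by
$p_{A\setminus r(A,\af)}$.
\end{thm}

\noindent
Theorem~\ref{intro-AF} is \cite[Theorem 4.8]{JKK}.
Theorem~\ref{intro-ideal} contains \cite[Theorem 4.11]{JKK}, which is the
case where $A=r(\af^m)$ for a repeatable path $\af$ and $E$ has no sinks or
sources.

The proof of Theorem~\ref{intro-loop} in \cite{JKK}, the only one we know
of, has two parts, like its predecessors in \cite{KPR, ES}. First, three
types of exit are distinguished, and each is shown to give an infinite
projection. Second, a loop without an exit gives a unitary in a corner,
and the gauge action is used to show that this unitary is not homotopic to
the unit. The second part depends on \cite[Proposition 3.9]{ES}, whose
proof uses an invariant trace, the unbounded derivation generating the
action, and a result of Pusz and Woronowicz \cite{PW}.

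We replace both parts by one observation. Let the generators act on the
Hilbert space whose basis is the set of finite words. They then satisfy the
defining relations up to operators of rank one. A loop $\af$ acts by
$\bt\mapsto\af\bt$ on a set of words containing the empty word, so it gives
a non-unitary isometry \emph{whether or not it has an exit}. Every operator
near such an isometry has a disc in its spectrum, whereas the AF property
would supply nearby operators with countable spectrum. Apart from the
universal property of $C^*(E,\CL,\bEz)$, the proof uses only textbook
spectral theory. No result on the structure of labeled graph algebras is
needed, not even that the generators are nonzero.

The two tools are old. Realizing algebras of Cuntz-Krieger type by creation
operators modulo compact operators goes back at least to Evans \cite{Ev};
see Matsumoto \cite{Ma} for $\lambda$-graph systems and Katsura
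\cite[Section 3]{Ka} for topological graphs. Lemma~\ref{lem-isometry} is an
elementary form of the familiar index obstruction, in the spirit of
Halmos's work on quasitriangular operators \cite{Ha}. It could also be
deduced from Brown's theorem that extensions of AF algebras are AF
\cite{Br}. What we contribute is the use of these tools to remove the case
analysis and the homotopy argument. For Theorem~\ref{intro-AF} we follow
the method used for Exel-Laca algebras in \cite[Theorem 3.6]{Hj}.

Section 2 fixes the notation. Section 3 constructs the isometry and shows
that it obstructs the AF property. The three theorems are proved in
Section 4.

\section{Preliminaries}

\subsection{Directed graphs and labeled spaces}
Let $E=(E^0,E^1,r,s)$ be a countable directed graph. Its paths
$\ld=\ld_1\cdots\ld_n$ satisfy $r(\ld_i)=s(\ld_{i+1})$. For
$A\subset E^0$, let $AE^1$ be the set of edges with source in $A$, and let
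$A_\sk$ be the set of vertices in $A$ that emit no edge. We write
$A_1E^{\leq K}A_2\cdots E^{\leq K}A_n$ for the set of paths
$x_1\cdots x_{n-1}$ in which each $x_i$ is a path from $A_i$ to $A_{i+1}$
with $1\leq|x_i|\leq K$.

A {\it labeled graph} $(E,\CL)$ is given by a map $\CL$ from $E^1$ onto an
alphabet $\CA$. The label of a path is the word formed by the labels of its
edges, and $\CL^*(E)$ is the set of labels of paths of positive length. For
$\Sigma\subset\CA$, let $\Sigma^\#$ be the set of {\it all} finite words
over $\Sigma$, including the empty word $\epsilon$. For $A\subset E^0$ and
a nonempty word $\bt$, the {\it relative range} is
$$r(A,\bt)=\{r(\ld):\ \ld\text{ is a path},\ s(\ld)\in A,\ \CL(\ld)=\bt\}.$$
It is empty if $\bt\notin\CL^*(E)$. Put $r(A,\epsilon)=A$ and
$r(\bt)=r(E^0,\bt)$. For all words $\bt,\gm$ we have
\begin{equation}\label{eqn-range}
r(A,\gm\bt)=r(r(A,\gm),\bt),\qquad
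r(A\cup B,\bt)=r(A,\bt)\cup r(B,\bt).
\end{equation}

As in \cite{JKK}, $\bEz$ is the smallest family of subsets of $E^0$ that
contains $r(\af)$ for every $\af\in\CL^*(E)$ and is closed under relative
ranges, finite unions, finite intersections, relative complements and
$A\mapsto A_\sk$. This family is countable. The triple $(E,\CL,\bEz)$ is
called a {\it labeled space}.

\medskip\noindent
{\bf Assumptions.} Of the standing assumptions of \cite{JKK} we need only
two. The set $\CL(AE^1)$ is finite for each $A\in\bEz$, and the labeled
space is {\it weakly left-resolving}:
\begin{equation}\label{eqn-wlr}
r(A\cap B,\bt)=r(A,\bt)\cap r(B,\bt)\qquad(A,B\in\bEz,\ \bt\in\CA^\#).
\end{equation}

\subsection{Labeled graph $C^*$-algebras}

\begin{dfn}\label{dfn-rep} (\cite{BP}, \cite[Definition 2.4]{JKK})
The algebra $C^*(E,\CL,\bEz)$ is the universal $C^*$-algebra generated by
projections $p_A$ $(A\in\bEz)$ and partial isometries $s_a$ $(a\in\CA)$
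subject to the relations
\begin{enumerate}
\item[(i)] $p_\emptyset=0$, \ $p_{A\cap B}=p_Ap_B$, \
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$,
\item[(ii)] $p_As_a=s_ap_{r(A,a)}$,
\item[(iii)] $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$,
\item[(iv)] $p_A=p_{A_\sk}+\sum_{a\in\CL(AE^1)}s_ap_{r(A,a)}s_a^*$.
\end{enumerate}
\end{dfn}

For a word $\bt=\bt_1\cdots\bt_n$ put $s_\bt=s_{\bt_1}\cdots s_{\bt_n}$,
and let $s_\epsilon$ be an adjoined unit. Induction on the length of $\bt$,
using (i)--(iii) and \eqref{eqn-range}, gives
\begin{equation}\label{eqn-words}
p_As_\bt=s_\bt p_{r(A,\bt)},\qquad
s_\bt^*s_\bt=p_{r(\bt)}\qquad(\bt\neq\epsilon).
\end{equation}
In particular $s_\bt=0$ for every nonempty word $\bt\notin\CL^*(E)$.

A $C^*$-algebra is {\it AF} if it is the closure of an increasing sequence
of finite dimensional $C^*$-subalgebras. Ideals are closed and two-sided.

\section{Loops in labeled spaces and isometries}

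\subsection{Isometries modulo compact operators}
For a Hilbert space $H$, let $q:B(H)\to B(H)/K(H)$ be the quotient map by
the compact operators. We use two standard facts: the spectrum of a compact
operator is countable, and $\sigma(f(T))=f(\sigma(T))$ for every polynomial
$f$ (see \cite[Chapter VII]{Co}).

\begin{lem}\label{lem-isometry}
Let $D$ be an AF algebra and $\pi:D\to B(H)/K(H)$ a $*$-homomorphism. If
$V\in B(H)$ is an isometry with $q(V-1)\in\pi(D)$, then $V$ is unitary.
\end{lem}

\begin{proof}
Choose $x$ in a finite dimensional subalgebra of $D$ with
$\|q(V-1)-\pi(x)\|<1/2$. By the definition of the quotient norm, there is
$T\in B(H)$ with $q(T)=\pi(x)$ and $\|V-1-T\|<1/2$.

The powers $x,x^2,\dots$ are linearly dependent, so $f(x)=0$ for some
nonzero polynomial $f$ without constant term. Then $f(T)$ is compact.
Hence $f(\sigma(T))$ is countable, and so is $\sigma(T)$.

We can therefore choose $z\in\mathbb C$ with $|z|<1/2$ such that
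$R:=1+T-z$ is invertible. Since $\|1-V^*R\|\leq\|V-R\|<1$, the operator
$V^*R$ is invertible as well. Thus $V^*$ is invertible, and $V$ is unitary.
\end{proof}

\subsection{Labeled spaces on Fock space}
Fix an ultrafilter $\om$ on the set $E^0$. Thus $\om$ is a family of
subsets of $E^0$ with $E^0\in\om$ and $\emptyset\notin\om$, which contains
$X\cap Y$ if and only if it contains both $X$ and $Y$, and contains
$X\cup Y$ if and only if it contains at least one of them. For
Theorem~\ref{intro-loop} we need only the family of sets containing a given
vertex $w$, in which case ``$X\in\om$'' just means ``$w\in X$''.

Let $H=\ell^2(\CA^\#)$, with orthonormal basis $\{e_\bt\}$. For
$\gm\in\CA^\#$ and $A\in\bEz$, define an isometry $L_\gm$ and a projection
$P_A$ by
$$L_\gm e_\bt=e_{\gm\bt},\qquad
P_Ae_\bt=\begin{cases}e_\bt,&\text{if } r(A,\bt)\in\om,\\
0,&\text{otherwise.}\end{cases}$$
The first identity in \eqref{eqn-range} gives
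\begin{equation}\label{eqn-commute}
P_AL_\gm=L_\gm P_{r(A,\gm)}.
\end{equation}

\begin{prop}\label{prop-Fock}
There is a $*$-homomorphism $\pi:C^*(E,\CL,\bEz)\to B(H)/K(H)$ such that
$\pi(p_A)=q(P_A)$ for $A\in\bEz$ and $\pi(s_\af)=q(L_\af P_{r(\af)})$ for
$\af\in\CL^*(E)$.
\end{prop}

\begin{proof}
Put $S_a=L_aP_{r(a)}$ for $a\in\CA$. We test the relations of
Definition~\ref{dfn-rep} on the operators $P_A$ and $S_a$. Relation (i)
follows from \eqref{eqn-range} and \eqref{eqn-wlr}. Relation (ii) follows
from \eqref{eqn-commute}, and (iii) from $L_a^*L_b=\delta_{a,b}1$.

For (iv), note that $S_aP_{r(A,a)}S_a^*=L_aP_{r(A,a)}L_a^*$, and that
$r(A,a)=\emptyset$ for $a\notin\CL(AE^1)$. So for $b\in\CA$ and
$\bt\in\CA^\#$,
$$\sum_{a\in\CL(AE^1)}S_aP_{r(A,a)}S_a^*\,e_{b\bt}
=L_bP_{r(A,b)}e_\bt=P_Ae_{b\bt}.$$
Also $P_{A_\sk}e_{b\bt}=0$, because no edge leaves a sink. The two sides of
(iv) thus agree on every basis vector other than $e_\epsilon$, and their
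difference has rank at most one.

Consequently $q(P_A)$ and $q(S_a)$ satisfy (i)--(iv), and the universal
property gives $\pi$. The formula for $\pi(s_\af)$ follows by induction,
since $L_\af P_{r(\af)}S_a=L_{\af a}P_{r(\af a)}$ by \eqref{eqn-commute}.
\end{proof}

\subsection{Loops}

\begin{dfn}\label{dfn-loop} (\cite[Definition 3.2]{JKK})
A labeled path $\af\in\CL^*(E)$ is a {\it loop} at $A\in\bEz$ if
$\emptyset\neq A\subset r(A,\af)$.
\end{dfn}

\noindent
In \cite{JKK}, nonemptiness of $A$ is replaced by the requirement that
$\af$ label a path from $A$ to $A$. The two conditions are equivalent when
$A\subset r(A,\af)$. The next proposition applies whenever $\af$ behaves
like a loop as seen from $\om$.

\begin{prop}\label{prop-shift}
Let $A\in\bEz$, $\af\in\CL^*(E)$ and
$W=\{\bt\in\CA^\#:\ r(A,\bt)\in\om\}$. If $\epsilon\in W$ and
$\af W\subset W$, then $C^*(E,\CL,\bEz)$ is not AF.
\end{prop}

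\begin{proof}
The operator $V=L_\af P_A+1-P_A$ acts by
$$Ve_\bt=e_{\af\bt}\quad(\bt\in W),\qquad
Ve_\bt=e_\bt\quad(\bt\notin W).$$
The hypotheses show that it maps the basis injectively into itself and
misses $e_\epsilon$. So $V$ is a non-unitary isometry.

For $\bt\in W$, the set $r(r(\af),\bt)$ contains $r(A,\af\bt)$ and
therefore belongs to $\om$. Hence $P_{r(\af)}P_A=P_A$, and
Proposition~\ref{prop-Fock} gives $q(V-1)=\pi(s_\af p_A-p_A)$. By
Lemma~\ref{lem-isometry}, the algebra is not AF.
\end{proof}

\section{AF labeled graph $C^*$-algebras}

\begin{thm}\label{thm-loop}
If $(E,\CL,\bEz)$ has a loop, then $C^*(E,\CL,\bEz)$ is not AF.
\end{thm}

\begin{proof}
Let $\af$ be a loop at $A$. Choose $w\in A$ and let $\om$ consist of the
sets containing $w$, so that $W=\{\bt:\ w\in r(A,\bt)\}$. Then
$\epsilon\in W$. Moreover $\af W\subset W$, because
$$r(A,\bt)\subset r(r(A,\af),\bt)=r(A,\af\bt)$$
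for every word $\bt$. Now apply Proposition~\ref{prop-shift}.
\end{proof}

\begin{ex}
Let $E$ have one vertex and one edge, so that its loop has no exit and its
algebra is $C(\mathbb T)$. Then $H=\ell^2(\mathbb N)$, the isometry $V$ is
the unilateral shift, and $\pi$ describes the Toeplitz extension. The loop
gives a unitary in the algebra, but a non-unitary isometry on Fock space.
\end{ex}

We turn to the sufficient condition. Working with the generators $s_a$ and
$p_B$, rather than with arbitrary monomials, lets us use the hypothesis
only for $N=K=1$.

\begin{thm}\label{thm-AF}
Suppose that, given $A_1,\dots,A_N\in\bEz$ and $K\geq 1$, one can find
$m_0\geq 1$ such that
$A_{i_1}E^{\leq K}A_{i_2}\cdots E^{\leq K}A_{i_n}$ is empty whenever
$n>m_0$ and $1\leq i_j\leq N$. Then $C^*(E,\CL,\bEz)$ is AF.
\end{thm}

\begin{proof}
Let $\Sigma\subset\CA$ and $\CF\subset\bEz$ be finite sets with
$r(a)\in\CF$ for all $a\in\Sigma$. Since $\CA$ and $\bEz$ are countable, it
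suffices to prove that the elements $s_a$ $(a\in\Sigma)$ and $p_B$
$(B\in\CF)$ generate a finite dimensional $*$-algebra.

Take $m_0$ for the single set $A=\bigcup_{a\in\Sigma}r(a)$ and $K=1$. If a
path $\ld_1\cdots\ld_n$ with $n\geq2$ has all its labels in $\Sigma$, then
$\ld_2\cdots\ld_n\in AE^{\leq1}A\cdots E^{\leq1}A$, with $n$ copies of $A$.
Hence $n\leq m_0$. It follows that $s_\bt=0$ and $r(B,\bt)=\emptyset$ for
all $B\in\bEz$ and all $\bt\in\Sigma^\#$ with $|\bt|>m_0$.

Let $\CC$ consist of the intersections of one or more sets $r(B,\bt)$ with
$B\in\CF$ and $\bt\in\Sigma^\#$. This family is finite and contains $\CF$.
By \eqref{eqn-range} and \eqref{eqn-wlr}, it is closed under relative
ranges by words in $\Sigma^\#$. The space
$$M={\rm span}\{s_\mu p_Cs_\nu^*:\ \mu,\nu\in\Sigma^\#,\ C\in\CC\}$$
is finite dimensional and contains $p_B$, $s_a=s_ap_{r(a)}$ and $s_a^*$ for
$B\in\CF$ and $a\in\Sigma$. It is stable under left multiplication by these
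elements, since for $y=s_\mu p_Cs_\nu^*$ we have
\begin{gather*}
s_ay=s_{a\mu}p_Cs_\nu^*,\qquad
p_By=s_\mu p_{r(B,\mu)\cap C}s_\nu^*,\\
s_a^*y=\begin{cases}
\delta_{a,b}\,s_{\mu'}p_{r(r(a),\mu')\cap C}s_\nu^*,
 &\text{if }\mu=b\mu'\text{ with } b\in\Sigma,\\
p_{r(C,a)}s_{\nu a}^*,&\text{if }\mu=\epsilon.
\end{cases}
\end{gather*}
So $M$ contains the $*$-algebra they generate.
\end{proof}

A different choice of $\om$ in Proposition~\ref{prop-shift} gives a
necessary condition stronger than the absence of loops.

\begin{thm}\label{thm-ideal}
Suppose that $C^*(E,\CL,\bEz)$ is AF. Let $A\in\bEz$, $\af\in\CL^*(E)$ and
$C=A\setminus r(A,\af)$. Then $A$ is covered by finitely many of the sets
$r(C,\bt)$, $\bt\in\CA^\#$, and $p_A$ lies in the ideal $I$ generated by
$p_C$. In particular, for every $m\geq1$, the projection $p_{r(\af^m)}$
lies in the ideal generated by $p_{r(\af^m)\setminus r(\af^{m+1})}$.
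\end{thm}

\begin{proof}
If there is no finite cover, the sets $A\setminus r(C,\bt)$ have the finite
intersection property, so some ultrafilter $\om$ contains all of them. Then
$A\in\om$, and $r(C,\bt)\notin\om$ for every $\bt$. From
$A\subset C\cup r(A,\af)$ we get
$$r(A,\bt)\subset r(C,\bt)\cup r(A,\af\bt).$$
So $r(A,\bt)\in\om$ implies $r(A,\af\bt)\in\om$. Thus $\epsilon\in W$ and
$\af W\subset W$, contrary to Proposition~\ref{prop-shift}.

By \eqref{eqn-words}, $p_{r(C,\bt)}=s_\bt^*p_Cs_\bt\in I$ for every $\bt$.
By Definition~\ref{dfn-rep}(i), the family $\{B\in\bEz:\ p_B\in I\}$ is
closed under finite unions and under passing to subsets in $\bEz$. Hence
$p_A\in I$. For the last assertion take $A=r(\af^m)$, so that
$r(A,\af)=r(\af^{m+1})$.
\end{proof}

\begin{ex}
Label every edge of the graph $v_0\to v_1\to v_2\to\cdots$ by $a$, as in
\cite[Example 4.3(iii)]{JKK}. There are no loops, since the vertex of least
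index in a nonempty set $A$ does not lie in $r(A,a^k)$ for any $k\geq1$.
For $A=r(a)=\{v_1,v_2,\dots\}$ and $\af=a$ we have $C=\{v_1\}$ and
$r(C,a^k)=\{v_{k+1}\}$. Finitely many of these sets cannot cover $A$, so
Theorem~\ref{thm-ideal} shows that the algebra is not AF.
\end{ex}

\begin{remark}
A path $\af$ is {\it repeatable} if $\af^n\in\CL^*(E)$ for all $n\geq1$.
It is asked in \cite[Remark 4.1]{JKK} whether the existence of a repeatable
path always prevents $C^*(E,\CL,\bEz)$ from being AF.
Theorem~\ref{thm-ideal} extends the partial answer given there, but does
not settle the question.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} T. Bates and D. Pask, {\it $C^*$-algebras of labelled graphs},
J. Operator Theory {\bf 57} (2007), 207--226.

\bibitem{Br} L. G. Brown, {\it Extensions of AF algebras: the projection
lifting problem}, Proc. Sympos. Pure Math. {\bf 38}, Part 1, Amer. Math.
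Soc., 1982, 175--176.

\bibitem{Co} J. B. Conway, {\it A course in functional analysis}, 2nd ed.,
Springer, 1990.

\bibitem{CK} J. Cuntz and W. Krieger, {\it A class of $C^*$-algebras and
topological Markov chains}, Invent. Math. {\bf 56} (1980), 251--268.

\bibitem{Ev} D. E. Evans, {\it On $O_n$}, Publ. Res. Inst. Math. Sci.
{\bf 16} (1980), 915--927.

\bibitem{ES} D. G. Evans and A. Sims, {\it When is the Cuntz-Krieger
algebra of a higher-rank graph approximately finite-dimensional?},
J. Funct. Anal. {\bf 263} (2012), 183--215.

\bibitem{Ha} P. R. Halmos, {\it Quasitriangular operators}, Acta Sci. Math.
(Szeged) {\bf 29} (1968), 283--293.

\bibitem{Hj} J. v. B. Hjelmborg, {\it Pure infiniteness, stability and
$C^*$-algebras of graphs and dynamical systems}, arXiv:math/9906201.

\bibitem{JKK} J. A. Jeong, E. J. Kang and S. H. Kim, {\it AF labeled graph
$C^*$-algebras}, J. Funct. Anal. {\bf 266} (2014), 2153--2173. Statement
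numbers refer to arXiv:1303.0919.

\bibitem{Ka} T. Katsura, {\it A class of $C^*$-algebras generalizing both
graph algebras and homeomorphism $C^*$-algebras I, fundamental results},
Trans. Amer. Math. Soc. {\bf 356} (2004), 4287--4322.

\bibitem{KPR} A. Kumjian, D. Pask and I. Raeburn, {\it Cuntz-Krieger
algebras of directed graphs}, Pacific J. Math. {\bf 184} (1998), 161--174.

\bibitem{Ma} K. Matsumoto, {\it Construction and pure infiniteness of
$C^*$-algebras associated with lambda-graph systems}, Math. Scand.
{\bf 97} (2005), 73--88.

\bibitem{PW} W. Pusz and S. L. Woronowicz, {\it Passive states and KMS
states for general quantum systems}, Comm. Math. Phys. {\bf 58} (1978),
273--290.

\end{thebibliography}

\end{document}
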